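\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\Tor}{\operatorname{Tor}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of a Cayley-Bacharach theorem]{A short proof of a Cayley-Bacharach theorem in $\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
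We give a short proof, in every characteristic, of the Cayley-Bacharach theorem of Caviglia and De Stefani. It uses only Koszul complexes and duality in an Artinian complete intersection. One further step of linear algebra improves their bound, and recovers their sharp result in codimension three.
\end{abstract}

\maketitle

\section{Introduction}

When two plane cubics meet in nine points, a third cubic cannot miss exactly one of them. More generally, let $\Gamma \subseteq \PP^n$ be a zero-dimensional complete intersection of degrees $\dd=(d_1,\ldots,d_n)$, with $1 \leq d_1 \leq \cdots \leq d_n$. One may ask how many points of $\Gamma$ a hypersurface of degree $D$ can contain without containing $\Gamma$. Eisenbud, Green and Harris conjectured that the answer is the multiplicity of a specific monomial almost complete intersection \cite[Conjecture CB12]{EGH}.

Geramita and Kreuzer confirmed this in $\PP^3$ \cite{GK}, and for $D<d_1$ it follows from B\'ezout's theorem (see, for instance, \cite{CSS}). In characteristic zero it is a consequence of the proof of the Eisenbud-Green-Harris conjecture on Hilbert functions in the recent preprint \cite{OAI}; earlier work on that conjecture is surveyed in \cite{CDSS}. For arbitrary degrees and characteristic, a bound of Engheta \cite{E}, extended by Huneke, Mantero, McCullough and Seceleanu \cite{HMMS}, was improved by Caviglia and De Stefani \cite{CDS}. To state their theorem, set
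\[
\sigma_i = \sum_{j=1}^i (d_j-1), \qquad \sigma=\sigma_n, \qquad \varphi_m = \#\{i \mid 1 \leq i \leq n,\ \sigma_i \geq m\}.
\]
These are the numbers $\varphi_m$ of \cite{CDS}, see Remark \ref{Remark phi}. For $1 \leq D<\sigma$, let $\tau_- = \lfloor \frac{\sigma+D-1}{2} \rfloor$, $\tau^+ = \lceil \frac{\sigma+D-1}{2} \rceil$, and
\[
\delta(\dd;D) = \prod_{i=1}^n d_i - \sum_{m=D+1}^{\tau_-} \varphi_m - \sum_{m=D+1}^{\tau^+} \varphi_m - 1.
\]

\begin{theoremx}[Caviglia-De Stefani] \label{THMX A}
Let $\Gamma \subseteq \PP^n$ be a complete intersection of degrees $\dd$ over any field, and let $X$ be a hypersurface of degree $D$, with $1 \leq D<\sigma$. If $\deg(\Gamma \cap X) \geq \delta(\dd;D)$, and in particular if $X$ passes through $\delta(\dd;D)$ points of $\Gamma$, then $X$ contains $\Gamma$.
\end{theoremx}

Here $\Gamma$ need not be reduced. The proof in \cite{CDS} rests on two substantial results. The first is a reduction to the Artinian case \cite[Theorem 2.7]{CDS}, obtained from general partial initial ideals, their stability and, in positive characteristic, repeated distractions. The second is a theorem of Francisco \cite[Corollary 5.2]{F} on the growth of Hilbert functions, which comes from his work on the lex-plus-powers conjecture.

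In Section \ref{Section Pn} we prove Theorem \ref{THMX A} from textbook facts, replacing each of these by an argument of a few lines. For the reduction, we take any regular linear form and cancel it from the equation of $X$ before setting it equal to zero (Lemma \ref{Lemma cancel}). For the growth estimate, we compute one Tor module from each of its two arguments (Lemma \ref{Lemma Tor}). The count that concludes the proof, based on the symmetry of a Gorenstein Hilbert function, is the one in \cite{CDS}.

Section \ref{Section sharper} is not needed for Theorem \ref{THMX A}. There we show that every summand $\varphi_m$ in $\delta(\dd;D)$ can be replaced by the largest one.

\begin{theoremx} \label{THMX B}
Theorem \ref{THMX A} holds with $\prod_{i=1}^n d_i - (\sigma-D-1)\varphi_{D+1}-1$ in place of $\delta(\dd;D)$.
\end{theoremx}

For instance, a cubic through $68$ of the $81$ points cut out by four cubics in $\PP^4$ contains them all, while Theorem \ref{THMX A} asks for $70$. The same argument gives the other principal result of \cite{CDS}, the sharp bound for Hilbert functions of almost complete intersections of codimension three (see Theorem \ref{Theorem codim 3}). Its original proof relies on Chong's theorem on Gorenstein ideals of height three \cite{Chong}, which we do not need.

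\section{Almost complete intersections and points in $\PP^n$} \label{Section Pn}

We first fix the setting. Our statements are unaffected by field extensions, so we work over an algebraically closed field $\kk$. We write $\HS(-)$ for Hilbert series, and we compare power series coefficient by coefficient.

Let $S=\kk[x_1,\ldots,x_{n+r}]$ and $R=S/(f_1,\ldots,f_n)$, where the $f_i$ are a regular sequence of forms of degrees $\dd$. Points in $\PP^n$ correspond to $r=1$. Choose coordinates so that $x_{n+1},\ldots,x_{n+r}$ is a regular sequence on $R$, and let $A=R/(x_{n+1},\ldots,x_{n+r})$. Then $A$ is the quotient of $P=\kk[x_1,\ldots,x_n]$ by a regular sequence of degrees $\dd$. Its length is $\prod_i d_i$, and $\HS(R)=\HS(A)/(1-t)^r$. Recall that $A$ is Gorenstein with socle $A_\sigma \cong \kk$, so that multiplication $A_j \times A_{\sigma-j} \to A_\sigma$ is a perfect pairing for every $j$ (see \cite[Section 1.3]{EGH}).

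\begin{notation}
For a non-zero form $g \in A$, we let $h_g(j) = \dim_\kk (gA_j)$.
\end{notation}

If $s=\sigma-\deg(g)$, then by duality $h_g(j)$ is the rank of the pairing $(u,v) \mapsto guv$ on $A_j \times A_{s-j}$. In particular $gA_s \neq 0$, and since $A_s=A_jA_{s-j}$ we get
\begin{equation} \label{symmetry}
h_g(j) = h_g(s-j) \geq 1 \quad \text{ for } 0 \leq j \leq s.
\end{equation}

The first lemma is equivalent to Francisco's inequality. Koszul complexes are also central in \cite{F}, where an explicit comparison map between two of them is constructed. We only need to look at their degrees.

\begin{lemma} \label{Lemma Tor}
If $0 \neq g \in A_D$, then $h_g(1) \geq \varphi_{D+1}$.
\end{lemma}
\begin{proof}
Let $\ell_1,\ldots,\ell_b \in P_1$ be a basis of the linear forms that kill $g$, so that $h_g(1)=n-b$. Let $L=(\ell_1,\ldots,\ell_b)$ and $T=\Tor_b^P(P/L,A)$. The Koszul resolution of $P/L$ gives $T \cong (0:_A L)(-b)$, hence $T_{D+b} \neq 0$. The Koszul resolution of $A$ exhibits $T$ as a graded subquotient of
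\[
\bigoplus_{i_1<\cdots<i_b} (P/L)(-d_{i_1}-\cdots-d_{i_b}),
\]
which vanishes in degrees below $d_1+\cdots+d_b=\sigma_b+b$. Therefore $\sigma_b \leq D$, and so $\varphi_{D+1} \leq n-b$.
\end{proof}

Next we pass from $R$ to $A$. The difficulty is that a non-zero form of $R$ may have zero image in $A$. In positive characteristic this can happen for every choice of coordinates \cite[Example 2.6]{CDS}. Cancelling first avoids the problem, and gives the conclusion of \cite[Theorem 2.7]{CDS}.

\begin{lemma} \label{Lemma cancel}
If $0 \neq G \in R_D$ and $D \leq \sigma$, there is $0 \neq g \in A_D$ such that
\[
\HS(R/GR) \leq \HS(A/gA)/(1-t)^r.
\]
\end{lemma}
\begin{proof}
For a form $F$ in a graded algebra $B$, put $H(F,B) = \sum_j \dim_\kk(FB_j)\,t^j$. We must find $0 \neq g \in A_D$ with $H(G,R) \geq H(g,A)/(1-t)^r$.

If $r>0$, let $y=x_{n+r}$ and write $G=y^eF$ with $e$ maximal. Then $F$ has non-zero image $\overline{F}$ in $\overline{R}=R/yR$. The surjection $FR_j \to \overline{F}\,\overline{R}_j$ kills $yFR_{j-1}$, and $y$ is regular, so $\dim_\kk (FR_j) \geq \dim_\kk (FR_{j-1}) + \dim_\kk (\overline{F}\,\overline{R}_j)$. It follows that
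\[
H(G,R) = H(F,R) \geq H(\overline{F},\overline{R})/(1-t).
\]
After $r$ such steps we reach a non-zero form $g' \in A$ of degree at most $D$ with $H(G,R) \geq H(g',A)/(1-t)^r$. By \eqref{symmetry} it has a non-zero multiple $g$ of degree $D$. Each $gA_j$ is an image of $g'A_j$, so $H(g',A) \geq H(g,A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMX A}]
Let $R$ be the coordinate ring of $\Gamma$, and let $G \in R_D$ be the class of an equation of $X$. Suppose that $X$ does not contain $\Gamma$, so that $G \neq 0$. Lemma \ref{Lemma cancel}, read in a large degree, gives $0 \neq g \in A_D$ with
\[
\deg(\Gamma \cap X) \leq \dim_\kk(A/gA) = \prod_{i=1}^n d_i - \sum_{j=0}^{s} h_g(j), \quad \text{ where } s=\sigma-D.
\]
For $1 \leq j \leq s$ there is a non-zero $u \in gA_{j-1}$ by \eqref{symmetry}. As $uA_1 \subseteq gA_j$, Lemma \ref{Lemma Tor} applied to $u$ gives $h_g(j) \geq \varphi_{D+j}$. The integers $\tau_--D$ and $\tau^+-D$ are non-negative and add up to $s-1$. Hence, by \eqref{symmetry},
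\[
\sum_{j=0}^{s} h_g(j) = \sum_{j=0}^{\tau_--D} h_g(j) + \sum_{j=0}^{\tau^+-D} h_g(j) \geq 2 + \sum_{m=D+1}^{\tau_-} \varphi_m + \sum_{m=D+1}^{\tau^+} \varphi_m.
\]
Thus $\deg(\Gamma \cap X) \leq \delta(\dd;D)-1$.
\end{proof}

For arbitrary $r$, the same lines show that $R/GR$ has multiplicity at most $\delta(\dd;D)-1$ whenever $G \neq 0$ and $\dim(R/GR)=r$. This is \cite[Theorem 3.5]{CDS}.

\begin{remark} \label{Remark phi}
For $1 \leq D \leq \sigma$, let $U_D \in P$ be the lexicographically largest monomial of degree $D$ outside $J=(x_1^{d_1},\ldots,x_n^{d_n})$, and let $\LL(\dd;D)=J+(U_D)$. In \cite{CDS} the number $\varphi_m$ is defined, for $2 \leq m \leq \sigma$, as the dimension of $\LL(\dd;m-1)/J$ in degree $m$. This is the number of indices $i$ with $x_iU_{m-1} \notin J$. The exponent of $x_i$ in $U_{m-1}$ equals $d_i-1$ exactly when $\sigma_i \leq m-1$, so the two definitions agree.
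\end{remark}

\begin{remark}
The range $D<\sigma$ is the one stated in the introduction of \cite{CDS}. The value $D=\sigma$, which is allowed in \cite[Theorem 3.7]{CDS}, has to be excluded: the formula would give $\delta(2,2;2)=3$, but a conic can pass through exactly three of the four points common to two others.
\end{remark}

\section{A sharper bound, and almost complete intersections of codimension three} \label{Section sharper}

We keep the notation of Section \ref{Section Pn}. Both results of this section come from the following lemma, which allows an induction on the degree. The pencil argument in its proof is the simplest case of Hopf's lemma on bilinear maps without zero divisors.

\begin{lemma} \label{Lemma pencil}
Let $0 \neq g \in A_D$, with $D<\sigma_{n-1}$, and let $1 \leq j \leq (\sigma-D)/2$. There is $\ell \in A_1$ such that $g\ell \neq 0$ and $h_g(j) \geq h_{g\ell}(j-1)+1$.
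\end{lemma}
\begin{proof}
By Lemma \ref{Lemma Tor} we have $h_g(1) \geq 2$, so multiplication by $g$ is injective on some two-dimensional subspace $W \subseteq A_1$. It suffices to find $0 \neq \ell \in W$ such that the map $\ell \colon gA_{j-1} \to gA_j$ is not surjective.

If $h_g(j-1)<h_g(j)$, any $\ell$ will do. Otherwise the map fails to be injective for some $0 \neq \ell \in W$. This is clear if $h_g(j-1)>h_g(j)$, and in the case of equality we take a non-trivial zero of the determinant, which is homogeneous of positive degree on $W$. So there is $u \in A_{j-1}$ with $gu \neq 0$ and $g\ell u=0$. Then $u$ kills $g\ell A_{j-1}$. It does not kill $gA_j$, by \eqref{symmetry} applied to $gu$, because $\deg(gu)+j = D+2j-1 \leq \sigma$. Hence $g\ell A_{j-1} \neq gA_j$.
\end{proof}

\begin{theorem} \label{Theorem growth}
Let $0 \neq g \in A_D$, and set $s=\sigma-D$ and $c=\max\{\sigma_{n-1}-D,0\}$. Then
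\begin{enumerate}
\item $h_g(j) \geq \varphi_{D+1}$ for $1 \leq j \leq s/2$;
\item $h_g(j) \geq 1+\min\{j,c\}$ for $0 \leq j \leq s/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $j$, for all $g$ and $D$ at once. The case $j=1$ of (1) is Lemma \ref{Lemma Tor}, and the case $j=0$ of (2) is trivial. If $c=0$, both bounds are at most $1$ and follow from \eqref{symmetry}. In the remaining cases choose $\ell$ as in Lemma \ref{Lemma pencil}. Since $j-1 \leq (s-1)/2$, the inductive hypothesis applies to $g\ell$. For (1) it gives $h_g(j) \geq \varphi_{D+2}+1 \geq \varphi_{D+1}$, as at most one index $i$ has $\sigma_i=D+1$. For (2) it gives $h_g(j) \geq 2+\min\{j-1,c-1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMX B}]
In the proof of Theorem \ref{THMX A}, use the estimate $\sum_{j=0}^s h_g(j) \geq 2+(s-1)\varphi_{D+1}$, which follows from Theorem \ref{Theorem growth}(1) and \eqref{symmetry}.
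\end{proof}

\begin{example}
Let $\Gamma \subseteq \PP^n$ be a complete intersection of quadrics, and let $s=n-D \geq 1$. Theorem \ref{THMX B} requires $2^n-(s^2-s+1)$ points, while Theorem \ref{THMX A} requires $2^n-\lfloor (3s^2+1)/4 \rfloor$. When $D<d_4$, the special bound of \cite[Theorem 3.9]{CDS} can be better than both. For $(\dd;D)=(4,4,4,10;4)$ it requires $532$ points, against $600$ in Theorem \ref{THMX B} and $612$ in Theorem \ref{THMX A}.
\end{example}

We end with a range of degrees in which these estimates are sharp. For $n=3$ every $D$ with $1 \leq D \leq \sigma$ is covered, and the statement gives \cite[Theorem 2.8]{CDS}.

\begin{theorem} \label{Theorem codim 3}
Let $n \geq 2$ and $0 \neq G \in R_D$, with $1 \leq D \leq \sigma$. If $D<d_1$ or $D \geq \sigma_{n-2}$, then $\HS(R/GR) \leq \HS(S/\LL(\dd;D)S)$.
\end{theorem}
\begin{proof}
By Lemma \ref{Lemma cancel}, it suffices to show that $\HS(A/gA) \leq \HS(P/\LL(\dd;D))$ for $0 \neq g \in A_D$.

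For $D<d_1$ we use the standard argument, as in \cite{CDS}. Write $A/gA=P/I$. The ideal $I$ contains a non-zero form of degree $D$, and $I_{d_i}$ generates an ideal of height at least $i$ for each $i$. By prime avoidance, $I$ contains a regular sequence of degrees $D,d_2,\ldots,d_n$. This proves the claim, because $\LL(\dd;D)=(x_1^D,x_2^{d_2},\ldots,x_n^{d_n})$.

Now let $D \geq \sigma_{n-2}$, and let $s$ and $c$ be as in Theorem \ref{Theorem growth}. Let $U$ be the class of $U_D$ in the complete intersection $P/J$, which has the same Hilbert series as $A$. Since $U$ is killed by $x_1,\ldots,x_{n-2}$ and by $x_{n-1}^{c+1}$, Theorem \ref{Theorem growth}(2) gives
\[
h_U(j) \leq 1+\min\{j,c\} \leq h_g(j) \quad \text{ for } 0 \leq j \leq s/2.
\]
Both $h_U$ and $h_g$ satisfy \eqref{symmetry} and vanish for $j>s$. Hence $h_U(j) \leq h_g(j)$ for all $j$, as required.
\end{proof}

\begin{thebibliography}{HMMS15}

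\bibitem[CSS26]{CSS} E. Camps Moreno, F. Salizzoni and R. San-Jos\'e, \emph{Generalized Hamming weights of codes arising from complete intersections}, arXiv:2608.19978.

\bibitem[CDS21]{CDS} G. Caviglia and A. De Stefani, \emph{A Cayley-Bacharach theorem for points in $\PP^n$}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1185--1195. Numbering as in arXiv:2006.14717.

\bibitem[CDSS21]{CDSS} G. Caviglia, A. De Stefani and E. Sbarra, \emph{The Eisenbud-Green-Harris conjecture}, in Commutative Algebra, Springer, 2021, 159--187.

\bibitem[Cho16]{Chong} K. F. E. Chong, \emph{An application of liaison theory to the Eisenbud-Green-Harris conjecture}, J. Algebra \textbf{445} (2016), 221--231.

\bibitem[EGH96]{EGH} D. Eisenbud, M. Green and J. Harris, \emph{Cayley-Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. \textbf{33} (1996), 295--324.

\bibitem[Eng09]{E} B. Engheta, \emph{Bound on the multiplicity of almost complete intersections}, Comm. Algebra \textbf{37} (2009), 948--953.

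\bibitem[Fra04]{F} C. A. Francisco, \emph{Almost complete intersections and the lex-plus-powers conjecture}, J. Algebra \textbf{276} (2004), 737--760.

\bibitem[GK13]{GK} A. V. Geramita and M. Kreuzer, \emph{On the uniformity of zero-dimensional complete intersections}, J. Algebra \textbf{391} (2013), 82--92.

\bibitem[HMMS15]{HMMS} C. Huneke, P. Mantero, J. McCullough and A. Seceleanu, \emph{A multiplicity bound for graded rings and a criterion for the Cohen-Macaulay property}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2365--2377.

\bibitem[Ope26]{OAI} OpenAI, \emph{Commuting division-coefficient forms and the Artinian Eisenbud-Green-Harris conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
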